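\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\OO}{\mathcal O}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Span}{\operatorname{span}_{\C}}

\begin{document}
\title[Prescribed $p$-Bergman spaces]{Strongly Pseudoconvex Domains with Prescribed $p$-Bergman Spaces for All $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a connected complex manifold of any dimension with a positive volume form $\mu$, and let $n\ge2$. We construct a domain $D\subset\C^n$ with real-analytic strongly pseudoconvex boundary and a holomorphic map $D\to M$ that induces an almost isometric isomorphism $A^s(M,\mu)\to A^s(D)$ for all $2<s\le\infty$ at once. This range is optimal. For finite-volume domains of this kind, we deduce that $s\mapsto\dim A^s(D)$ can be any nonincreasing positive integer function on $(2,4]$, and we characterize algebraically the finite dimension functions on $[p,\infty)$, $p>2$. We also obtain such domains whose Bergman projection is bounded on $L^s$ only for $s=2$.
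\end{abstract}

\maketitle

\section{Introduction and Main Results}

By a \emph{weight} on a connected complex manifold $M$ of positive dimension we mean a Borel measure $\mu$ that is finite on compact sets and dominates, near each point, a positive multiple of the Lebesgue measure of a chart. For $0<s\le\infty$ put
\[
A^s(M,\mu)=\OO(M)\cap L^s(\mu),
\]
so that $A^\infty=H^\infty$. Domains in $\C^n$ carry Lebesgue measure. They may be unbounded, and we call them strongly pseudoconvex if the boundary is smooth and strongly pseudoconvex at every point. Such domains are pseudoconvex, and so have smooth strictly plurisubharmonic exhaustions.

Wiegerinck \cite{Wi} found nonpseudoconvex domains in $\C^2$ with $0<\dim A^2<\infty$, and Yuan \cite{Yu} recently found pseudoconvex ones. Strong pseudoconvexity rules this out. By Gallagher--Harz--Herbort \cite[Theorems 1 and 2]{GHH}, a pseudoconvex domain $D$ with one strongly pseudoconvex boundary point has $\dim A^2(D)=\infty$. If its volume is finite, then $\dim A^s(D)=\infty$ for all $s\le2$.

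Larger exponents behave differently. Shcherbina--Zhang \cite{SZ} gave a Kobayashi and Bergman complete strongly pseudoconvex domain with $H^\infty=\C$. Building on \cite{Ju,BN1}, Bhat--Ganguly--Nandi \cite[Theorem 1.2]{BGN} constructed, for each $n\ge2$, $p>2$ and $m\ge1$, a finite-volume domain in $\C^n$ with real-analytic strongly pseudoconvex boundary such that
\[
\dim A^s=\lceil pm/s\rceil\qquad(p\le s<\infty).
\]
Their domains have $\dim A^s=\infty$ for all $s>2$ close to $2$ \cite[Remark 3.2]{BGN}. Bhat--Nandi \cite{BN2} subsequently found pseudoconvex balanced domains with $0<\dim A^p<\infty$ for $p>4$. These results leave open whether one strongly pseudoconvex domain can serve all exponents above $2$, and which dimension functions occur.

\subsection{Main Results}
We show that, above the exponent $2$, neither strong pseudoconvexity nor the dimension $n$ restricts the Bergman spaces at all. Throughout, $n\ge2$, and $\Phi:[0,\infty)\to[0,\infty)$ is a prescribed continuous function with $\Phi(t)/t^2\to\infty$ as $t\to\infty$.

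\begin{theorem}\label{th:main}
Let $\mu$ be a weight on a connected complex manifold $M$, and let $\varepsilon>0$. There are a domain $D\subset\C^n$ with real-analytic strongly pseudoconvex boundary and a holomorphic map $F:D\to M$ with dense image such that:
\begin{enumerate}[(i)]
\item For all $g\in\OO(M)$ and $1\le s\le\infty$,
\[
(1+\varepsilon)^{-1}\|g\|_{L^s(\mu)}\le\|g\circ F\|_{L^s(D)}\le(1+\varepsilon)\|g\|_{L^s(\mu)}.
\]
In particular, $D$ has finite volume if and only if $\mu$ is finite.
\item $A^s(D)=\{g\circ F:g\in A^s(M,\mu)\}$ for every $2<s\le\infty$.
\item Every $f\in A^2(D)$ with $\int_D\Phi(|f|)<\infty$ equals $g\circ F$ for some $g\in A^2(M,\mu)$.
\end{enumerate}
\end{theorem}

For instance, $M$ may be any domain in any $\C^N$, pseudoconvex or not, while $D\subset\C^2$. By \cite{GHH}, (ii) cannot include $s=2$. Part (iii) shows that any prescribed gain over square integrability is enough.

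\begin{corollary}\label{cor:examples}
Each of the following holds for some finite-volume domain $D\subset\C^n$ with real-analytic strongly pseudoconvex boundary and first coordinate $z$.
\begin{enumerate}[(i)]
\item Given $a>0$, for every $2<s<\infty$ we have
\[
A^s(D)=\Span\{z^j:j\ge0,\ sj<a\},\qquad\dim A^s(D)=\lceil a/s\rceil .
\]
If $a\le2$, only constant $f\in\OO(D)$ satisfy $\int_D\Phi(|f|)<\infty$.
\item Given $p\ge2$ and any nonincreasing $d:(p,2p]\to\N\cup\{\infty\}$, we have $\dim A^s(D)=d(s)$ for all $s\in(p,2p]$.
\end{enumerate}
\end{corollary}

Here $\N=\{1,2,\dots\}$. With $a=pm$, part (i) extends the formula of \cite{BGN} to the optimal range. In (ii), $2p$ cannot be replaced by any $q>2p$. Indeed, a nonconstant $f\in A^q$ gives $1,f,f^2\in A^{q/2}$, so $d\equiv2$ is impossible on $(p,q]$. The next theorem shows that the only constraints on $[p,\infty)$ are algebraic.

\begin{theorem}\label{th:criterion}
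Let $p>2$, and let $d:[p,\infty)\to\N$ be nonincreasing with $m=d(p)\ge2$. Put $I_k=\{s:d(s)>k\}$ for $1\le k<m$. The following are equivalent.
\begin{enumerate}[(a)]
\item Some finite-volume domain $D\subset\C^n$ with real-analytic strongly pseudoconvex boundary has $\dim A^s(D)=d(s)$ for all $p\le s<\infty$.
\item Some irreducible algebraic variety $Y\subset\C^{m-1}$, lying in no affine hyperplane, has the following property. If a rational function $h$ on $Y$ satisfies
\begin{equation}\label{eq:growth}
|h|^s\le C\Bigl(1+\sum_k|x_k|^{s_k}\Bigr)
\end{equation}
for some $s\ge p$, $s_k\in I_k$ and $C>0$, then $h$ belongs to $V_s:=\Span\{1,x_1,\dots,x_{d(s)-1}\}$.
\end{enumerate}
\end{theorem}

We do not reduce (b) to a list of numerical inequalities.

The proof of Theorem \ref{th:main} has two stages. Section \ref{sec:surfaces} replaces $M$ by a Riemann surface $X$ with the same Bergman spaces. This is in the spirit of L\'arusson's extension of slowly growing functions from curves in covering spaces \cite{La}, although the method is different. Section \ref{sec:domains} builds $D$ over $X$ from ellipsoids and thin handles. To remove the dependence on the fiber variables we use an idea from \cite{Ju,BGN}: logarithmic poles of a Hartogs weight force zeros, and their mass is offset by poles of the opposite sign. We spread the latter over many tiny holes of bounded total capacity, as in Cioranescu--Murat \cite{CM}. In the limit these holes are removable for functions whose squares are uniformly integrable. Section \ref{sec:dimensions} treats the dimension functions, and Section \ref{sec:projection} the Bergman projection.

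\section{The Riemann Surfaces}\label{sec:surfaces}

We begin with a comparison of norms that serves both stages. By the submean inequality, there is a continuous $\omega\ge1$ on $M$ such that
\begin{equation}\label{eq:submean}
|g(x)|^s\le\omega(x)\int_M|g|^s\,d\mu\qquad(g\in\OO(M),\ 1\le s<\infty).
\end{equation}

\begin{lemma}\label{lem:norms}
Let $B\ge\omega$ be continuous and $0<\varepsilon\le1$. There are a countable locally finite family of nonempty open sets $O_i\Subset M$ and numbers $m_i>0$ with the following property. Let $\phi:Y\to M$ be a continuous map of manifolds, and let $\lambda=\lambda_0+\sum_{i\ge1}\lambda_i$ be a sum of positive measures on $Y$ such that
\begin{enumerate}[(a)]
\item $\int\omega\circ\phi\,d\lambda_0\le\varepsilon$;
\item for $i\ge1$, $\lambda_i$ has mass $m_i$ and is carried by $\phi^{-1}(O_i)$;
\item $|g|\le B\int|g\circ\phi|\,d\lambda_0$ on $M$ for all $g\in\OO(M)$.
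\end{enumerate}
Then, for all $g\in\OO(M)$ and $1\le s<\infty$,
\begin{equation}\label{eq:norms}
(1+\varepsilon)^{-1}\|g\|_{L^s(\mu)}\le\|g\circ\phi\|_{L^s(\lambda)}\le(1+2\varepsilon)\|g\|_{L^s(\mu)}.
\end{equation}
\end{lemma}

\begin{proof}
Choose a continuous $\eta:M\to(0,\varepsilon]$ with $\int\eta\,d\mu\le\varepsilon$. Then $\|\eta\|_{L^s(\mu)}\le\varepsilon$ for all $s\ge1$. The holomorphic functions with $|g|\le B$ are equicontinuous. So $M$ has a locally finite cover by open sets $O_i\Subset M$ on which they oscillate by at most $\inf_{O_i}\eta$. Partition $M$ into Borel sets $T_i\subset O_i$, put $m_i=\mu(T_i)$, and discard the indices with $m_i=0$.

The measure $\sum_im_i^{-1}\mu|_{T_i}\otimes\lambda_i$ has marginals $\mu$ and $\lambda'=\sum_{i\ge1}\lambda_i$. If $|g|\le B$, then $|g(x)-g(\phi(y))|\le\eta(x)$ almost everywhere for this measure. By Minkowski's inequality, each of $\|g\|_{L^s(\mu)}$ and $\|g\circ\phi\|_{L^s(\lambda')}$ is then at most the other plus $\varepsilon$.

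If $\|g\|_{L^s(\mu)}\le1$, then $|g|^s\le\omega$ and $|g|\le B$. Hence
\[
\int|g\circ\phi|^s\,d\lambda\le\varepsilon+(1+\varepsilon)^s\le(1+2\varepsilon)^s.
\]
If $\|g\circ\phi\|_{L^s(\lambda)}\le1$, then $|g|\le B$ by (c), because $\lambda_0(Y)\le1$. Hence $\|g\|_{L^s(\mu)}\le1+\varepsilon$. Homogeneity gives \eqref{eq:norms}.
\end{proof}

The goal of this section is the following proposition. Open Riemann surfaces are understood to be connected.

\begin{proposition}\label{prop:curve}
For $0<\varepsilon\le1$ there are an open Riemann surface $X$, a weight $\nu$ on $X$, and a holomorphic map $\phi:X\to M$ with dense image, such that \eqref{eq:norms} holds with $\lambda=\nu$, and every $f\in A^s(X,\nu)$, $1\le s\le\infty$, equals $g\circ\phi$ for some $g\in\OO(M)$.
\end{proposition}

A function on a fine grid of discs is close to a holomorphic function of all the variables, with bounds independent of the grid. We will smooth the crossing points of finer and finer grids and pass to a limit.

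\subsection{Grids of Discs}
Let $N=\dim M$ and $R=4^N$, and let $\mathbb D$ be the unit disc. For a finite set $G\subset\overline{\mathbb D}$, let $\mathcal L(G)$ be the family of discs in $\C^N$ on which one coordinate ranges over $\{|x|\le R\}$ and the others are fixed in $G$. Distinct discs meet only in $G^N$.

\begin{lemma}\label{lem:grid}
Let $Z\subset\mathbb D^N$ be finite and $\eta>0$. There is a finite $G\subset\overline{\mathbb D}$ with $Z\subset G^N$ and the following property. Let $f$ be a function on $\bigcup\mathcal L(G)$, holomorphic on each disc, such that the average of $\sup_\ell|f|$ over $\ell\in\mathcal L(G)$ is at most $1$. Then some polynomial $q$ satisfies $|q|\le4^NN$ on $2\overline{\mathbb D}^N$ and $|f-q|\le\eta$ on $Z$.
\end{lemma}

\begin{proof}
Let $G$ consist of the coordinates of the points of $Z$ and the set $\Lambda$ of $k$-th roots of unity. For large $k$ there are at most $N(2k)^{N-1}$ discs. Let $q=\sum_{0\le\alpha_j<k}c_\alpha z^\alpha$ interpolate $f$ on $\Lambda^N$, so that
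\[
c_\alpha=k^{-N}\sum_{y\in\Lambda^N}f(y)y^{-\alpha}.
\]
For $h=\sum h_jx^j$ and $0\le a<k$ we have
\begin{equation}\label{eq:alias}
k^{-1}\sum_{y\in\Lambda}h(y)y^{-a}=\sum_{j\ge0}h_{a+jk}.
\end{equation}
This has modulus at most $2R^{-a}\sup_{|x|\le R}|h|$. Summing first over the variable with the largest $\alpha_j$, we get $|c_\alpha|\le2^NN4^{-|\alpha|}$. The bound on $q$ follows.

Comparing $h$ with its interpolating polynomial, whose coefficients are \eqref{eq:alias}, we also get
\[
\sup_{|x|\le1}|h|\le k\max_\Lambda|h|+2^{2-k}\sup_{|x|\le2}|h|.
\]
Now $f-q$ vanishes on $\Lambda^N$ and is $O(k^{N-1})$ on the part $|x|\le2$ of each disc. Induction on the number of coordinates outside $\Lambda$ gives $f-q=O(k^{2N}2^{-k})$ on $G^N$, with a constant depending only on $N$. Take $k$ large.
\end{proof}

\subsection{Smoothing the Crossings}
We use a form of the classical plumbing construction. Let $Y^+$ be a finite disjoint union of open Riemann surfaces, let $Y\Subset Y^+$ be open, and let $\phi:Y^+\to M$ be holomorphic. Mark finitely many points of $Y$, and divide them into classes on which $\phi$ is constant. Call $f\in\OO(Y)$ \emph{compatible} if it is constant on each class.

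Center coordinate discs $\{|x|<2\}$, with disjoint closures in $Y$, at the marked points. Let $Y^\circ$ be $Y$ with the discs $\{|x|\le1\}$ removed. For a class $\{p_1,\dots,p_m\}$ with coordinates $x_1,\dots,x_m$ and small $t>0$, attach
\[
\Sigma_t=\mathbb P^1\setminus\bigcup_{k=1}^m\{|\xi-k|\le t/2\}
\]
to $Y^\circ$ by identifying $x_k=t/(\xi-k)$ on $1<|x_k|<2$. Doing so for every class gives a Riemann surface $Y_t\supset Y^\circ$.

\begin{lemma}\label{lem:plumb}
\begin{enumerate}[(i)]
\item For small $t$ there are holomorphic maps $\phi_t:Y_t\to M$ such that, as $t\to0$, $\phi_t\to\phi$ uniformly on $Y^\circ$ and $\phi_t(Y_t)$ eventually lies in any given neighborhood of $\phi(\overline Y)$.
\item If $t_j\to0$ and $f_j\in\OO(Y_{t_j})$ are locally uniformly bounded on $Y^\circ$, then a subsequence converges locally uniformly on $Y^\circ$ to a compatible $f\in\OO(Y)$.
\end{enumerate}
\end{lemma}

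\begin{proof}
(i) Suppose first that $M=\C$. For $u\in H^\infty(Y^\circ)$, let $u_k^+$ be the sum of the positive powers in its Laurent series on $1<|x_k|<2$. Given also a constant $c$ for each class, put
\[
v(\xi)=c+\sum_ku_k^+\bigl(t/(\xi-k)\bigr)\quad\text{on }\Sigma_t.
\]
On the $k$-th annulus,
\[
u-v=(u-u_k^+)-c-\sum_{l\ne k}u_l^+\Bigl(\frac t{k-l+t/x_k}\Bigr),
\]
and the right side extends to an element of $H^\infty(\{|x_k|>1\})$. Let $T_t(u,c)$ be the list of these extensions, over all marked points. Let $T_0$ be the same operator without the last sum. These are bounded operators, and $\|T_t-T_0\|=O(t)$ by the Schwarz lemma.

The operator $T_0$ is surjective. Indeed, given $e_k\in H^\infty(\{|x_k|>1\})$, the first Cousin problem on $Y^+$ yields $u$ such that each $u-e_k$ extends to $\{|x_k|<2\}$. After subtracting an element of $\OO(Y^+)$, these extensions vanish at the marked points, and then $T_0(u,0)=(e_k)$.

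Hence, for small $t$, the equations $T_ty=e$ are solvable with $\|y\|\le C\|e\|$ and $C$ independent of $t$. Since $(\phi,(\phi(p_1)))\in\ker T_0$, there is an element of $\ker T_t$ within $O(t)$ of it. The corresponding $u$ and $v$ define $\phi_t$. At each point of $\Sigma_t$ all terms of the sum in $v$ but one are $O(t)$, so the image lies within $O(t)$ of $\phi(Y)$. The same argument applies to $M=\C^q$.

For general $M$, take a proper holomorphic map $h:Y^+\to\C^3$ vanishing at the marked points. One is obtained by applying a suitable nonconstant polynomial to each coordinate of any proper map. The image of $(h,\phi)$ is a closed curve in $\C^3\times M$ without compact components, so it is Stein. By Siu's theorem \cite{Siu} it has a Stein neighborhood. That neighborhood embeds in some $\C^q$ as a holomorphic retract of an open set \cite[Chapters 2 and 3]{Fo}. Apply the case of $\C^q$, retract, and project to $M$.

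(ii) By the maximum principle, the $f_j$ are uniformly bounded on the part of $\Sigma_{t_j}$ bounded by the circles $|x_k|=3/2$. A subsequence therefore converges on $Y$ minus the marked points, and on each $\mathbb P^1\setminus\{1,\dots,m\}$. The singularities of the limits are removable, so the second limit is constant. The means of $f_j$ over $|x_k|=3/2$ and $|\xi-k|=1/4$ agree. Hence each $f(p_k)$ equals that constant.
\end{proof}

Fix a complete Riemannian metric on $M$. The essential point in the next lemma is that $C$ does not depend on the surface or on $\epsilon$.

\begin{lemma}\label{lem:step}
Let $U\Subset U'$ be connected open subsets of $M$. There is $C=C(U,U')$ with the following property. Let $X$ be an open Riemann surface, $S\Subset X$ a domain, $\phi:X\to U$ holomorphic, and $\epsilon>0$. Then there are an open Riemann surface $X'$, a domain $S'\Subset X'$ containing a copy of a neighborhood of $\overline S$, a holomorphic map $\phi':X'\to U'$, and a probability measure $\sigma$ on $S'$ such that:
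\begin{enumerate}[(i)]
\item $\dist(\phi',\phi)<\epsilon$ on $S$, and $\dist(y,\phi'(S'))<\epsilon$ for all $y\in U$;
\item for each $f\in\OO(S')$ with $\int|f|\,d\sigma\le1$, there is $g\in\OO(U)$ with $|g|\le C$ and $|f-g\circ\phi|\le\epsilon$ on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $\overline U$ by unit coordinate polydiscs $P_1,\dots,P_m$ that meet $U$ and whose $4R$-fold dilates are defined and lie in $U'$. Let $(y_l)$ be a dense sequence in $P=\bigcup P_i$. Choose a domain $\hat S$ with $S\Subset\hat S\Subset X$, and distinct points $p_l\in\hat S\setminus\overline S$ converging in $\hat S$. Let $L\subset\hat S$ be a compact neighborhood of $\overline S\cup\overline{\{p_l\}}$.

For $r\in\N$, put $Z_r=\{y_l,\phi(p_l):l\le r\}$. Apply Lemma \ref{lem:grid} in each $P_i$ to $Z_r\cap P_i$, with $\eta=1/r$. Let $Y$ be the disjoint union of $\hat S$ and all the resulting discs, enlarged to open discs of radius $3R$. Define $Y^+$ likewise from $X$ and the radius $4R$. Extend $\phi$ to $Y^+$ by the inclusions of the discs in $M$.

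Mark $p_1,\dots,p_r$ and the grid points on every disc, and put marked points with the same image in one class. For large $r$, identifying the points of each class gives a connected space, because $P$ is connected and overlapping polydiscs share a point $y_l$.

Let $\sigma$ give mass $1/(m+1)$ to a fixed smooth volume form on $\hat S\setminus L$, and the same mass to the discs of each $P_i$. The latter is divided equally among the discs and spread uniformly over the annuli $2R<|x|<3R$.

We claim that, for a suitable $C$ and all large $r$, (ii) holds with $\epsilon/2$ for all compatible $f\in\OO(Y)$. Suppose that $f_r$ are counterexamples for infinitely many $r$. By the submean inequality and the maximum principle, they are locally uniformly bounded on $\hat S$. For the same reason, the average of $\sup_{|x|\le R}|f_r|$ over the discs of $P_i$ is bounded in terms of $m$ and $N$. Lemma \ref{lem:grid} gives a constant $C=C(m,N)$ and polynomials $q_{r,i}$, bounded by $C$ on $P_i$, that differ from $f_r$ by at most $C/r$ at the marked points over $Z_r\cap P_i$.

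Along a subsequence, $q_{r,i}\to g_i$ on $P_i$ and $f_r\to f$ on $\hat S$. The $g_i$ agree at the points $y_l$ of the overlaps, so they define $g\in\OO(P)$ with $|g|\le C$. Also $f(p_l)=g(\phi(p_l))$ for all $l$, so $f=g\circ\phi$ on $\hat S$. Thus $f_r\to g\circ\phi$ uniformly on $S$, a contradiction.

Fix a large $r$ for which, in addition, $Z_r$ is $\epsilon/2$-dense in $U$. Choose small coordinate discs at the marked points, away from $\overline S$ and the support of $\sigma$. Enlarge each component of $Y$ slightly to get $Y\Subset Y'\Subset Y^+$. Put $S'=Y_t$ and $X'=Y'_t$, and take $\phi'=\phi_t$ from Lemma \ref{lem:plumb}(i), applied to $Y'$. Then (i) holds for small $t$.

Suppose (ii) fails for a sequence $t_j\to0$. The counterexamples are locally uniformly bounded on $Y^\circ$, again by the submean inequality and the maximum principle. By Lemma \ref{lem:plumb}(ii), a subsequence converges to a compatible $f$, and $\int|f|\,d\sigma\le1$ by Fatou's lemma. The function $g$ supplied by the claim for $f$ then works for large $j$, a contradiction.
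\end{proof}

\subsection{Proof of Proposition \ref{prop:curve}}
\begin{proof}
Exhaust $M$ by connected open sets $U_j\Subset U_{j+1}$. Choose $c_j>0$ with
\[
\sum_jc_j\max\{\omega(y):\dist(y,U_{j+1})\le1\}\le\varepsilon/2,
\]
and put $A_j=C(U_j,U_{j+1})/c_j$. Next choose $0<\epsilon_j\le2^{-j}c_j$ so small that the following holds for $j\ge2$. The balls of radius $\epsilon_{j-1}+\epsilon_j$ centered in $U_{j-1}$ lie in $U_j$, and on them every holomorphic function on $U_j$ bounded by $A_j+A_{j+1}$ oscillates by at most $2^{-j}$.

Start with a constant map from a disc to $U_1$, and apply Lemma \ref{lem:step} repeatedly with $(U_j,U_{j+1},\epsilon_j)$. We get domains $S_j\Subset S_{j+1}$, maps $\phi_j:S_j\to U_j$, and probability measures $\sigma_j$ on $S_{j+1}$. The union $X=\bigcup S_j$ is an open Riemann surface. The $\phi_j$ converge to a holomorphic $\phi:X\to M$ with dense image, and $\dist(\phi,\phi_{j+1})\le2^{-j}$ on $S_{j+1}$. Let $\nu_0$ be $\sum c_j\sigma_j$ plus a smooth positive volume form, so small that $\int\omega\circ\phi\,d\nu_0\le\varepsilon$.

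Let $f\in\OO(X)$ satisfy $\int|f|\,d\nu_0\le1$. There are $g_j\in\OO(U_j)$ with $|g_j|\le A_j$ and $|f-g_j\circ\phi_j|\le2^{-j}$ on $S_j$. For $y\in U_{j-1}$, pick $x\in S_j$ with $\dist(\phi_j(x),y)<\epsilon_{j-1}$. Then $\dist(\phi_{j+1}(x),y)<\epsilon_{j-1}+\epsilon_j$. Comparing both $g_j(y)$ and $g_{j+1}(y)$ with $f(x)$ gives
\[
|g_{j+1}(y)-g_j(y)|\le2^{2-j}.
\]
Hence $g_j\to g\in\OO(M)$ locally uniformly, $f=g\circ\phi$, and $|g|\le A_j+2$ on $U_{j-1}$.

Since $\phi(X)$ is dense, $g$ is determined by $f$. So condition (c) of Lemma \ref{lem:norms} holds for $\nu_0$ and some continuous $B\ge\omega$. Take the resulting $O_i$ and $m_i$, choose $x_i\in\phi^{-1}(O_i)$, and put $\nu=\nu_0+\sum m_i\delta_{x_i}$. This is a weight, and it satisfies \eqref{eq:norms}. Finally, $L^s(\nu)\subset L^1(\nu_0)$ because $\nu_0$ is finite.
\end{proof}

\section{Strongly Pseudoconvex Domains}\label{sec:domains}

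Write points of $\C^n$ as $(z,w)\in\C\times\C^{n-1}$. A set lies \emph{over} $\delta\subset\C$ if it is contained in $\delta\times\C^{n-1}$. An \emph{ellipsoid with base} $\{|z-a|<r\}$ is a set
\[
\{r^{-2}|z-a|^2+\varrho^{-2}|w-b|^2<1\}.
\]
Its volume and its center $b$ can be chosen freely.

The first lemma is a case of the attachment of strongly pseudoconvex handles \cite{El,FK}. We include a proof.

\begin{lemma}\label{lem:handle}
Let $E,E'$ be ellipsoids with disjoint closures, and let $\gamma$ be a smooth arc from $\partial E$ to $\partial E'$ that otherwise misses their closures. For each neighborhood $O$ of $\gamma$, there is a bounded strongly pseudoconvex domain $W\supset E\cup\gamma\cup E'$ with $W\setminus(E\cup E')\Subset O$.
\end{lemma}

\begin{proof}
A union of two disjoint compact convex sets is polynomially convex. By Stolzenberg's theorem \cite{St}, adding a smooth arc to a polynomially convex compact set preserves polynomial convexity if the union has trivial first \v Cech cohomology. So $K=\overline E\cup\gamma\cup\overline{E'}$ has a basis of pseudoconvex neighborhoods.

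Let $\rho_0$ be the quadratic defining function near each ellipsoid. Take $0\le\chi\in C_c^\infty(O)$ equal to $1$ near $\gamma$. For small $t>0$, the function $\rho_1=\rho_0-3t\chi$ is strictly plurisubharmonic near $\overline E\cup\overline{E'}$, and its zeros there are regular. Let $\kappa$ be a smooth convex nondecreasing function equal to $-t$ on $(-\infty,-2t]$ and to the identity on $[-t/2,\infty)$. Then $\kappa\circ\rho_1=-t$ near the endpoints of $\gamma$. Extending by $-t$ along $\gamma$, we get a smooth plurisubharmonic function $\rho_2$ on a pseudoconvex neighborhood $V$ of $K$, equal to $\kappa\circ\rho_0$ off $\operatorname{supp}\chi$.

Let $u$ be a smooth strictly plurisubharmonic exhaustion of $V$ that is negative on $K$. Let $\theta$ be smooth and convex, with $\theta=0$ on $(-\infty,0]$ and $\theta'>0$ on $(0,\infty)$. Put $\rho=\rho_2+c\,\theta(u)$, where $c>0$ is a regular value of $-\rho_2/\theta(u)$ on $\{u>0\}$.

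The set $\{\rho\le0\}$ is compact. At a zero of $\rho$ with $u>0$, the term $\theta(u)$ is strictly plurisubharmonic, and $d\rho\ne0$ by the choice of $c$. At a zero with $u\le0$, the $2$-jet of $\rho$ is that of $\rho_1$. Take for $W$ the component of $\{\rho<0\}$ containing $E\cup\gamma\cup E'$.
\end{proof}

\subsection{Eliminating the Fiber Variables}
The next lemma is the only place where the growth of $\Phi$ is used.

\begin{lemma}\label{lem:spikes}
Let $W$ be a bounded strongly pseudoconvex domain that coincides, over a disc $\delta$, with an ellipsoid whose base contains $\overline\delta$. Let $K\subset W$ be compact and disjoint from $\overline\delta\times\C^{n-1}$, and let $A,\eta>0$. There is a bounded strongly pseudoconvex domain $W'$, differing from $W$ only over a compact subset of $\delta$, such that $\vol(W'\setminus W)<\eta$ and
\[
f\in\OO(W'),\quad\int_{W'}\Phi(|f|)\le A\quad\Longrightarrow\quad|\partial_wf|\le\eta\ \text{ on }K.
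\]
\end{lemma}

\begin{proof}
After translating and rescaling $z$ and $w$, the ellipsoid is the unit ball. Shrink $\delta$ so that $2^n\vol(\mathbb B^{n-1})\operatorname{area}(\delta)<\eta$. If $\int\Phi(|f|)\le A$, then for every set $T$ and all large $t$,
\begin{equation}\label{eq:ui}
\int_T|f|^2\le t^2\vol(T)+A\sup_{x\ge t}\frac{x^2}{\Phi(x)}.
\end{equation}
In particular, $\int|f|^2\le A'$ on sets of volume at most $\vol(W)+\eta$, with $A'$ independent of $f$.

\emph{Step 1: the fibers.} Let $a_1,a_2,\dots$ be distinct points converging in $\delta$. If $f\in\OO(W)$ is constant on the fibers over all the $a_j$, then $\partial_wf\equiv0$. By Montel's theorem, there is therefore an $m$ with the following property.
\begin{itemize}
\item[$(*)$] If $f\in\OO(W)$ is constant on the fibers over $a_1,\dots,a_m$ and $\int_W|f|^2\le A'$, then $|\partial_wf|\le\eta/2$ on $K$.
\end{itemize}
Put
\[
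Q=c\prod_{j=1}^m(z-a_j),\qquad h=\min(1,|Q|)^{2/n}.
\]
For large $c$, the set $L=\{|Q|\le1\}$ lies in $\delta$, and $\int_\delta h^{1-n}\le2\operatorname{area}(\delta)$ by dominated convergence. Fix such a $c$. Let $W_\infty\supset W$ be the domain equal to $\{|z|^2+h|w|^2<1\}$ over $\delta$ and to $W$ elsewhere.

\emph{Step 2: pseudoconvex approximations of $W_\infty$.} Choose $\chi\in C_c^\infty(\delta)$ with $0\le\chi\le1$ and $\chi=1$ on an open set $V\supset L$. Off the zeros of $Q^k-1$, define
\begin{gather*}
h_k=\frac{(|Q|^2+1/k)^{1/n}}{|Q^k-1|^{2/(nk)}},\qquad H_k=1-\chi+\chi h_k,\\
\rho_k=|z|^2+(|w|^2+\tau_k\chi)H_k-1.
\end{gather*}
Let $W_k$ equal $\{\rho_k<0\}$ over $\delta$ and $W$ elsewhere. We choose $0<\tau_k<1/k$ as follows.

Near each zero $b$ of $Q^k-1$, the function $\chi H_k/(1-|z|^2)$ is a negative power of $|z-b|$ times a smooth positive function. Away from these zeros it is bounded. So for small $\tau_k$, the set $\{z\in\delta:\rho_k(z,0)<0\}$ is $\delta$ minus finitely many disjoint closed star-shaped regions, on whose boundaries $d\rho_k(\cdot,0)\ne0$. The fibers of $W_k$ over this set are balls, and $\partial_w\rho_k\ne0$ for $w\ne0$. Thus $W_k$ is connected and has smooth boundary. It is bounded because $\inf H_k>0$.

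Over $V$, the function $(|w|^2+\tau_k)h_k$ has plurisubharmonic logarithm and is strictly plurisubharmonic in $w$. Hence $\rho_k$ is strictly plurisubharmonic there. On $\overline\delta\setminus V$ we have $H_k\to1$ in $C^2$. Therefore $W_k$ is strongly pseudoconvex for large $k$.

Since $|Q^k-1|\le2\max(1,|Q|)^k$, we have $H_k\ge h/2$. So the part of $W_k$ over $\delta$ has volume at most
\[
2^{n-1}\vol(\mathbb B^{n-1})\int_\delta h^{1-n}<\eta.
\]
Moreover, $H_k\to h$ locally uniformly off $\{|Q|=1\}$. Hence every compact subset of $W_\infty\setminus\{|Q|=1\}$ eventually lies in $W_k$. Finally, $H_k$ is bounded independently of $k$ where $|Q^k-1|\ge e^{-k}$. So there is a cylinder $\mathcal C=\delta\times\{|w|<c_0\}\subset W$ with
\begin{equation}\label{eq:cylinder}
\mathcal C\cap\{|Q^k-1|\ge e^{-k}\}\subset W_k\qquad\text{for large }k.
\end{equation}

\emph{Step 3: the holes disappear in the limit.} Suppose no $W_k$ serves as $W'$. Then, for large $k$, there are $f_k\in\OO(W_k)$ with $\int\Phi(|f_k|)\le A$ and $\sup_K|\partial_wf_k|>\eta$. A subsequence converges locally uniformly on $W_\infty\setminus\{|Q|=1\}$ to a function $f$ with $\int_{W_\infty}|f|^2\le A'$.

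Let $\vartheta:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-2/3]$ and to $1$ on $[-1/3,\infty)$. Put $\vartheta_k=\vartheta(k^{-1}\log|Q^k-1|)$. Since $Q^k-1$ has degree $mk$, conformal invariance gives
\[
\int_\C|\nabla\vartheta_k|^2=2\pi m\int_{\mathbb R}(\vartheta')^2,
\]
independently of $k$. By \eqref{eq:cylinder}, $\vartheta_kf_k$ extends by zero to a smooth function on $\mathcal C$. These functions are bounded in $L^2$ and tend to $f$ almost everywhere, hence as distributions.

The support of $\nabla\vartheta_k$ lies in $\{|Q^k-1|\le e^{-k/3}\}$, whose area tends to zero. By \eqref{eq:ui} and the Cauchy--Schwarz inequality,
\[
\bar\partial(\vartheta_kf_k)=f_k\,\bar\partial\vartheta_k\longrightarrow0\quad\text{in }L^1(\mathcal C).
\]
So $f$ extends holomorphically to $\mathcal C$.

\emph{Step 4: conclusion.} On the fibers over $\delta\setminus\{|Q|=1\}$ we now have $f=\sum_\beta f_\beta(z)w^\beta$, with $f_\beta\in\OO(\delta)$. The terms are orthogonal on the part of $W_\infty$ over $\delta$, so the series converges there in $L^2$. Thus $f\in A^2(W_\infty)$, and
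\[
\int_\delta|f_\beta|^2h^{-(|\beta|+n-1)}<\infty.
\]
For $\beta\ne0$, the weight in this integral is at least $|Q|^{-2}$ near $a_j$. Hence $f_\beta(a_j)=0$ for $j\le m$. By $(*)$, $|\partial_wf|\le\eta/2$ on $K$, which contradicts the choice of the $f_k$.
\end{proof}

\subsection{The Domain over a Riemann Surface}

\begin{proposition}\label{prop:domain}
Let $\nu$ be a weight on an open Riemann surface $X$, let $\zeta\in\OO(X)$ be unbounded and without critical points, and let $0<\varepsilon\le1$. There are a domain $D\subset\C^n$ with real-analytic strongly pseudoconvex boundary and a holomorphic surjection $\pi:D\to X$ with $\zeta\circ\pi=z$ such that:
\begin{enumerate}[(i)]
\item \eqref{eq:norms} holds for $(X,\nu)$, the map $\pi$, and Lebesgue measure on $D$;
\item if $f\in\OO(D)$ satisfies $\int_D\Phi(|f|)<\infty$, or lies in $L^s(D)$ for some $2<s\le\infty$, then $f=h\circ\pi$ with $h\in\OO(X)$.
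\end{enumerate}
\end{proposition}

\begin{proof}
Replace $\Phi(t)$ by $\min\{\Phi(t),t^2\log^+t\}$. Then every $f$ in (ii) has a nonzero multiple with $\int_D\Phi(|f|)<\infty$. Let $\omega$ be as in \eqref{eq:submean} for $(X,\nu)$.

\emph{Step 1: the discs.} A \emph{disc} in $X$ will mean the image of a Euclidean disc under a branch of $\zeta^{-1}$ defined near its closure. By the identity theorem, the intersection of two discs is connected. On an ellipsoid whose base is $\zeta(\Delta)$ for a disc $\Delta$, we let $\pi=(\zeta|_\Delta)^{-1}\circ z$.

Take a locally finite cover of $X$ by discs. Assign to them positive volumes $v_\Delta$ with $\sum v_\Delta\sup_\Delta\omega\le\varepsilon/4$. The volume of the corresponding ellipsoids pushes forward to a weight on $X$ that does not depend on their centers. By \eqref{eq:submean} for that weight, condition (c) of Lemma \ref{lem:norms} holds for some $B\ge\omega$. Take the resulting $O_i$ and $m_i$, and add to the cover one disc in each $O_i$, with assigned volume $m_i$.

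The intersection graph of this family is infinite, connected and locally finite. We can therefore list the discs as $\Delta_2,\Delta_4,\dots$ so that each one after the first meets an earlier one. Put $\Delta_{2i-1}=\Delta_{2i}$. Assign to the odd discs positive volumes, again with $\sum v_\Delta\sup_\Delta\omega\le\varepsilon/4$.

Let $t_l=\max_{i\le l}\sup_{\Delta_i}|\zeta|$. Call $l\ge2$ a \emph{record} if $t_l>t_{l-1}$. Records are odd, and there are infinitely many because $t_l\to\infty$. A \emph{link} is a pair $e=(i,l)$ with $i<l$ and $\Delta_i\cap\Delta_l\ne\emptyset$. Each index belongs to finitely many links. Choose distinct points $a_e\in\zeta(\Delta_i\cap\Delta_l)$.

\emph{Step 2: the induction.} We construct bounded strongly pseudoconvex domains $W_1\subset W_2\subset\cdots$, with $W_l$ lying over $\{|z|\le t_l\}$. At stage $l$, choose $R_l>l$ such that $\{|w|<R_l\}$ contains the closures of all sets used earlier. Add an ellipsoid $E_l\Subset\{|w|>R_l\}$ with base $\zeta(\Delta_l)$ and the assigned volume. Put $W_1=E_1$, and fix a closed ball $K\subset E_1$. For $l\ge2$ we make two kinds of modification, subject to this rule:
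\begin{itemize}
\item[$(**)$] At stage $l$, modifications stay at positive distance from the finitely many hyperplanes $\{z=a_{e'}\}$ with $e'=(i',l')$ and $i'\le l$. The only exception is that the handle for a link meets its own hyperplane.
\end{itemize}

First, treat the links $e=(i,l)$ in turn. By $(**)$ and the choice of $R_i$, the closure of the set built so far meets $\{z=a_e,\ |w|>R_i\}$ only in slices of $\overline{E_i},\dots,\overline{E_l}$. These slices are disjoint closed balls or points. So an arc $\gamma_e$ in $\{z=a_e,\ |w|>R_i\}$ joins $\partial E_i$ to $\partial E_l$ and otherwise avoids them. Apply Lemma \ref{lem:handle} in a neighborhood
\[
O_e\Subset\zeta(\Delta_i\cap\Delta_l)\times\{|w|>R_i\}
\]
of $\gamma_e$. Choose $O_e$ so thin that it obeys $(**)$ and its closure misses the other ellipsoids' closures and all earlier modifications. On $O_e$ let $\pi=(\zeta|_{\Delta_i\cap\Delta_l})^{-1}\circ z$, which agrees with the definitions on $E_i$ and $E_l$. There is at least one such link, so the resulting set is connected.

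Second, if $l$ is a record, choose a disc $\delta_l\Subset\zeta(\Delta_l)\cap\{|z|>t_{l-1}\}$ obeying $(**)$. Over $\delta_l$ the domain coincides with $E_l$. Apply Lemma \ref{lem:spikes} with $A=l$ and $\eta\le1/l$, and define $\pi$ over $\delta_l$ as on $E_l$. This gives $W_l\supset W_{l-1}$.

Both modifications add as little volume as we please. We arrange that the integral of $\omega\circ\pi$ over everything they add, at all stages together, is at most $\varepsilon/4$.

\emph{Step 3: the limit.} Each compact subset of $\C^n$ is affected only finitely often. Indeed, $E_l\subset\{|w|>l\}$, $O_{(i,l)}\subset\{|w|>i\}$, and $\delta_l\subset\{|z|>t_{l-1}\}$. Hence $D'=\bigcup W_l$ is a strongly pseudoconvex domain.

The modified ellipsoids have disjoint closures and form a locally finite family. So the formulas for $\pi$ define it on a neighborhood $V$ of $\overline{D'}$. Shrink $V$ so that $\int_{V\setminus D'}\omega\circ\pi\le\varepsilon/4$.

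Let $\rho$ be a smooth defining function for $D'$ on $\C^n$. By Whitney's theorem \cite{Wh}, real-analytic functions are dense among smooth functions in the fine $C^2$ topology. So there is a real-analytic $\tilde\rho<\rho$ arbitrarily close to $\rho$ in that topology. If it is close enough, then $\{\tilde\rho\le0\}\subset V$, and $\{\tilde\rho=0\}$ is regular and strongly pseudoconvex. Let $D$ be the component of $\{\tilde\rho<0\}$ containing $D'$.

Let $\lambda_i$ be Lebesgue measure on the ellipsoid of volume $m_i$ chosen over $O_i$, and let $\lambda_0$ be Lebesgue measure on the rest of $D$. The even ellipsoids lie in $D$ intact. So $\pi$ is onto, and Lemma \ref{lem:norms} gives (i).

\emph{Step 4: proof of (ii).} Let $\int_D\Phi(|f|)<\infty$. For every large record $l$ we have $\int_{W_l}\Phi(|f|)\le l$, so $|\partial_wf|\le1/l$ on $K$. Thus $\partial_wf\equiv0$ on $D$. For even $l$ it follows that $f=h_l\circ\pi$ on $E_l$, with $h_l\in\OO(\Delta_l)$.

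Let $e=(i,l)$ be a link between even indices. The set $E_i\cup\gamma_e$ is connected and lies in $\pi^{-1}(\Delta_i)$, so $f=h_i\circ\pi$ near $\gamma_e$. Likewise $f=h_l\circ\pi$ there. Hence $h_i=h_l$ on an open subset of $\Delta_i\cap\Delta_l$, and so on all of it. The $h_l$ therefore define $h\in\OO(X)$, and $f=h\circ\pi$ by the identity theorem.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
\begin{proof}
Take $X$, $\nu$ and $\phi$ from Proposition \ref{prop:curve}. By Gunning--Narasimhan \cite{GN}, there is $\zeta\in\OO(X)$ without critical points. If it is bounded, replace it by $1/(\zeta-a)$ with $a\in\partial\zeta(X)$. Take $D$ and $\pi$ from Proposition \ref{prop:domain}, and put $F=\phi\circ\pi$.

If the parameters in the two propositions are small, \eqref{eq:norms} gives (i) for finite $s$. The case $s=\infty$ holds because $F(D)$ is dense. Now let $f\in A^s(D)$ with $s>2$, or let $f$ be as in (iii) and $s=2$. Proposition \ref{prop:domain} gives $f=h\circ\pi$ with $h\in A^s(X,\nu)$. Proposition \ref{prop:curve} then gives $h=g\circ\phi$ with $g\in A^s(M,\mu)$. Together with (i), this proves (ii) and (iii).
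\end{proof}

\section{The Dimension Functions}\label{sec:dimensions}

\subsection{Proof of Corollary \ref{cor:examples}}
\begin{proof}
We use the fact that a Laurent coefficient $c_j$ of $g$ satisfies
\begin{equation}\label{eq:laurent}
|c_j|^sr^{sj}\le\frac1{2\pi}\int_0^{2\pi}|g(re^{i\theta})|^s\,d\theta\qquad(s\ge1).
\end{equation}

(i) Let $d\nu=(1+|z|)^{-2-a}dA$ on $\C$. By \eqref{eq:laurent}, $A^s(\C,\nu)$ is spanned by the $z^j$ with $sj<a$. Apply Proposition \ref{prop:domain} with $\zeta=z$. For the last assertion, $\int_D\Phi(|f|)<\infty$ implies $f\in A^2(D)$, since the volume is finite, and $A^2(\C,\nu)=\C$ when $a\le2$.

(ii) For $k\in\N$ let $J_k=\{s:d(s)>k\}$. Let $M$ be $\C$ minus the integers $k$ with $J_k\ne\emptyset$. For these $k$, put $s_k=\sup J_k$ and $\theta_k(t)=1$ for $t\ge1$. For $0<t<1$, put
\[
\theta_k(t)=\begin{cases}t^{s_k-2},&s_k\notin J_k,\\ t^{s_k-2}(1-\log t)^{-2},&s_k\in J_k.\end{cases}
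\]
Then $d\mu=(1+|z|)^{-3}\prod_k\theta_k(4|z-k|)\,dA$ is a finite weight on $M$.

Let $p<s\le2p$. The function $(z-k)^{-1}$ is in $L^s(\mu)$ exactly when $s\in J_k$. This settles the case $d(s)=\infty$. Otherwise, \eqref{eq:laurent} and $2s>s_k$ show that any $g\in A^s(M,\mu)$ has only simple poles, at points $k<d(s)$. Subtracting the principal parts leaves an entire function in $L^s(\mu)$. It is constant, by \eqref{eq:laurent} on the annuli $k+\frac14<|z|<k+\frac34$. Hence $\dim A^s(M,\mu)=d(s)$, and Theorem \ref{th:main} applies.
\end{proof}

\subsection{Proof of Theorem \ref{th:criterion}}
\begin{proof}
(a)$\Rightarrow$(b). The spaces $A^s(D)$ decrease in $s$ and contain $1$. So there is a basis $1,f_1,\dots,f_{m-1}$ of $A^p(D)$ whose first $d(s)$ members span $A^s(D)$ for each $s\ge p$. Let $Y$ be the Zariski closure of the image of $f=(f_1,\dots,f_{m-1})$. It is irreducible and lies in no affine hyperplane. If $h$ satisfies \eqref{eq:growth}, then $h\circ f$ is meromorphic and locally bounded, hence holomorphic, and it lies in $L^s(D)$. Therefore $h\in V_s$.

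(b)$\Rightarrow$(a). By Theorem \ref{th:main}, it suffices to find a finite weight $\mu$ on the regular part $M$ of $Y$ with $A^s(M,\mu)=V_s$ for all $s\ge p$.

The number $S=\sup I_1$ is finite, since otherwise all powers of $x_1$ would lie in $V_p$. Choose nondecreasing sequences $(s_{k,j})_j$ cofinal in $I_k$, and put $w_j=\sum_k(1+|x_k|)^{s_{k,j}}$. Call a weight \emph{admissible} if every $w_j$ is integrable. Such a weight is finite, and $V_s\subset L^s$ for it.

Let $\overline M$ be a smooth projective compactification of $M$, with a smooth volume form $dV$. The weight $\mu_0=(1+|x|)^{-S}dV$ is admissible. Write $x_k=\sigma_k/\sigma_0$ with holomorphic sections of a Hermitian line bundle $L$ on $\overline M$, and fix an integer $q\ge S/p$. If $h\in A^p(M,\mu_0)$, then $h\sigma_0^q$ is square integrable, so it extends to a holomorphic section of $L^q$. Thus $A^p(M,\mu_0)$ is a finite-dimensional space of rational functions.

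Suppose $\mu'\ge\mu_0$ is admissible and $h\in A^s(M,\mu')\setminus V_s$. By (b), there are $y_j\in M$ with $|h(y_j)|^s\ge2^jw_j(y_j)$. Add $\sum_j2^{-j}w_j(y_j)^{-1}\delta_{y_j}$ to $\mu'$. The new weight is admissible, because $w_i\le w_j$ for $i\le j$, and $h$ is no longer in $L^s$. After finitely many such steps we reach an admissible $\mu_s$ with $A^s(M,\mu_s)=V_s$.

Let $\Sigma\subset[p,\infty)$ be countable and dense, and contain the endpoints of all the $I_k$. Choose $c_s>0$ decreasing so fast, along an enumeration of $\Sigma$, that $\mu=\sum_{s\in\Sigma}c_s\mu_s$ is admissible. For each $s\ge p$ there is $s'\in\Sigma$ with $s'\le s$ and $V_{s'}=V_s$. Then
\[
V_s\subset A^s(M,\mu)\subset A^{s'}(M,\mu_{s'})=V_s.\qedhere
\]
\end{proof}

\section{An Application to the Bergman Projection}\label{sec:projection}

The argument of \cite[Proposition 4.1]{BGN} now reaches every exponent other than $2$. Let $P_D$ and $K_D$ denote the Bergman projection and the Bergman kernel.

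\begin{corollary}
Let $D$ be as in Corollary \ref{cor:examples}(i). For all $b$ outside a proper analytic subset of $D$, the function $K_D(\cdot,b)$ lies in no $L^s(D)$ with $s>2$. For $1\le s<\infty$, the projection $P_D$ is bounded on $L^s(D)$ only when $s=2$.
\end{corollary}

\begin{proof}
The space $V=\bigcup_{s>2}A^s(D)\subset A^2(D)$ is finite-dimensional, while $A^2(D)$ is not. Choose a nonzero $g\in A^2(D)$ orthogonal to $V$. If $g(b)\ne0$, the reproducing property gives $K_D(\cdot,b)\notin V$.

For such $b$, take $\eta\in C_c^\infty(D)$ radial about $b$ with integral $1$. The mean value property gives $P_D\eta=K_D(\cdot,b)$. This excludes boundedness for $s>2$. Self-adjointness and duality exclude it for $1\le s<2$.
\end{proof}

\end{document}
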